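\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem*{THM}{Main Theorem}
\newtheorem{quest}{Question}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{Lip_0}

\begin{document}

\title[Lipschitz-free spaces of numerical index one]{Lipschitz-free spaces of numerical index one and the duality problem for unique preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz-free space of a complete metric space $M$ has numerical index one if and only if every pair of points failing property $(Z)$ is an edge of a bipartite graph along which $M$ splits. We deduce that a Banach space can be the unique predual of its dual and have numerical index one while its dual has numerical index at most $1/2$. This answers two questions from the 2006 survey of Kadets, Mart\'in and Pay\'a.
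\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this paper are real. The numerical radius of an operator $T:X\to X$ and the numerical index of $X$ are
\begin{align*}
v(T)&=\sup\{|x^*(Tx)| : \norm{x}=\norm{x^*}=x^*(x)=1\},\\
n(X)&=\inf\{v(T):\norm{T}=1\}.
\end{align*}
By \cite{DMPW}, the equality $v(T)=\norm{T}$ is equivalent to
\begin{equation}\label{ADE}
\norm{I+T}\vee\norm{I-T}=1+\norm{T},
\end{equation}
where $\vee$ and $\wedge$ stand for maximum and minimum. So $n(X)=1$ means that all operators satisfy \eqref{ADE}. If \eqref{ADE} is required only of rank-one operators, we get the alternative Daugavet property \cite{MO}.

Given a metric space $M$ with at least two points and a base point $0$, we write $\Lip(M)$ for the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The evaluations $\delta_x$ span a predual of it, the Lipschitz-free space $\F(M)$. Much of its geometry depends on the following notion from \cite{IKW}.

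\begin{defn}
Two distinct points $x,y\in M$ have \emph{property $(Z)$} if, given $\varepsilon>0$, some $z\notin\{x,y\}$ satisfies
$$d(x,z)+d(z,y)\leq d(x,y)+\varepsilon\,(d(x,z)\wedge d(z,y)).$$
Otherwise we call $(x,y)$ a \emph{gap}.
\end{defn}

\begin{thm}[\cite{AM,GPR,IKW}]\label{known}
For a complete metric space $M$, it is equivalent that $M$ has no gaps, that $M$ is a length space, and that $\norm{I+T}=1+\norm{T}$ for all rank-one operators on $\F(M)$.
\end{thm}

Much less is known about arbitrary operators. If $M$ is an $\Real$-tree, then $\F(M)$ is an $L_1$-space \cite{Godard} and so has index one. If $M$ has three points, $n(\F(M))$ was computed in \cite{CGM}, and it takes all the values in $[1/2,1]$. The recent paper \cite{CHJ} studies a different index, defined through nonlinear maps. We know of no general answer to the following.

\begin{quest}\label{Q1}
Which Lipschitz-free spaces have numerical index one?
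\end{quest}

Our second problem concerns duality. One always has $n(X^*)\leq n(X)$, and whether equality holds was a long-standing problem.

\begin{thm}[\cite{BKMW,Martin}]
There is a Banach space $X$ with $n(X)=1$ and $n(X^*)=0$. On the other hand, $n(X^*)=n(X)$ whenever $X$ is $L$-embedded.
\end{thm}

The counterexamples of \cite{BKMW} rely on a weak$^*$-dense $L$-summand of $X^*$, so $X$ is far from being determined by its dual. This led to the next two questions, which appear in the survey \cite{KMP} (see also \cite{BKMW}) and, to our knowledge, have remained open.

\begin{quest}\label{Q2}
If $X$ is the unique isometric predual of $X^*$, is $n(X^*)=n(X)$? Does every dual space have some isometric predual with the same numerical index?
\end{quest}

The answer to Question~\ref{Q1} is given in terms of the following subsets.

\begin{defn}
A subset $G\subset M$ is a \emph{bipartite piece} if it is the vertex set of a connected bipartite graph with path metric $d_G$, in such a way that:
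\begin{enumerate}
\item $d=\ell\, d_G$ on $G$ for some $\ell>0$;
\item there is a retraction $\pi:M\to G$ such that, whenever $\pi a\neq\pi b$,
\begin{equation}\label{split}
d(a,b)=d(a,\pi a)+d(\pi a,\pi b)+d(\pi b,b).
\end{equation}
\end{enumerate}
\end{defn}

Thus $M$ is obtained from $G$ by attaching a metric space at each vertex.

\begin{THM}
Let $M$ be a complete metric space. Then $n(\F(M))=1$ if and only if every gap of $M$ is an edge of a bipartite piece.
\end{THM}

In particular, $n(\F(M))=1$ for every complete length space, such as a Banach space or a complete connected Riemannian manifold. For a connected graph with unit edges, the free space of the vertex set has index one exactly when the graph is bipartite.

The case of length spaces gives a negative answer to both parts of Question~\ref{Q2}.

\begin{thm}\label{duality}
There is a compact geodesic space $M$ such that $X=\F(M)$ is isomorphic to $L_1[0,1]$, is the unique isometric predual of $X^*$, and satisfies
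$$n(X)=1,\qquad n(X^*)\leq 1/2.$$
\end{thm}

This cannot happen for the most classical domains.

\begin{thm}\label{convex}
If $M$ is a closed convex subset of a Banach space, then $n(\Lip(M))=1$.
\end{thm}

Our main tool is the idea with which Avil\'es and Mart\'inez-Cervantes \cite{AM} proved that a complete space without gaps is a length space. They split pairs of points transfinitely many times, charge each error to the shorter piece, and use completeness at limit ordinals. We run this process in a space that does have gaps, and let it stop at them (Lemma~\ref{subdivision}). The resulting chains are used twice. They give a formula for the norm of any operator on any $\F(M)$ (Theorem~\ref{formula}), and they allow us to treat $M$ as if it were a weighted graph.

The complete list of equivalences that we prove is the following.

\begin{thm}\label{all}
For a complete metric space $M$, these conditions are equivalent:
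\begin{enumerate}
\item $n(\F(M))=1$;
\item $\F(M)$ has the alternative Daugavet property;
\item for every gap $(x,y)$ and all $a,b\in M$, the number
$$\Delta_{xy}(a,b)=d(a,x)+d(x,y)+d(y,b)-d(a,b)$$
is either $0$ or at least $2d(x,y)$;
\item every gap of $M$ is an edge of a bipartite piece.
\end{enumerate}
\end{thm}

\section{Preliminaries}

We let any Lipschitz function $h$ act on $\F(M)$ as $h-h(0)$. The unit ball of $\F(M)$ is the closed convex hull of the molecules $m_{xy}=(\delta_x-\delta_y)/d(x,y)$. We will use that $m_{xy}$ is a strongly exposed point of this ball whenever $(x,y)$ is a gap \cite[Theorem 5.4]{GPR}.

A \emph{chain} from $x$ to $y$ is a finite sequence $x=x_0,\ldots,x_n=y$. Its \emph{steps} are the pairs $(x_{i-1},x_i)$, and its \emph{length} is $\sum_i d(x_{i-1},x_i)$. It is \emph{closed} if $x=y$. We call it \emph{$\delta$-admissible} if each step is a gap or has length less than $\delta$.

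The next lemma extends the Main Theorem of \cite{AM}. We follow only one branch of the tree of subdivisions used there, in the manner of Caristi's fixed point theorem.

\begin{lem}\label{subdivision}
Let $M$ be complete, $x,y\in M$ and $\delta,\tau>0$. There is a $\delta$-admissible chain from $x$ to $y$ of length at most $d(x,y)+\tau$.
\end{lem}

\begin{proof}
Say that a pair is \emph{allowed} if it is a gap or has length less than $\delta$. The cost of a step is its length if it is allowed, and twice its length otherwise. Let $\rho(u,v)$ be the infimum of the total costs of the chains from $u$ to $v$. This is a metric with $d\leq\rho\leq 2d$, and $\rho=d$ on allowed pairs. A chain from $x$ to $y$ of cost less than $d(x,y)+(\delta\wedge\tau)$ has only allowed steps, so it suffices to show that $\rho=d$.

Otherwise, there is $\kappa>1$ such that the continuous function $\Phi=\rho-\kappa d$ is positive somewhere. Pairs with $\Phi>0$ are not allowed, so they have property $(Z)$. Let $r=\inf\{d(u,v):\Phi(u,v)>0\}$.

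Claim: If $\Phi(u,v)>0$ and $d(u,v)<r+\delta/2$, then there is a pair $(u',v')\neq(u,v)$ such that
\begin{equation}\label{improve}
\begin{gathered}
\Phi(u',v')\geq\Phi(u,v),\\
d(u,u')+d(v,v')\leq 2\,(d(u,v)-d(u',v')).
\end{gathered}
\end{equation}

Proof of the claim: Fix $0<\varepsilon\leq\frac12\wedge(1-\frac1\kappa)$ with $\kappa\varepsilon d(u,v)<\Phi(u,v)$, and let $z$ be given by property $(Z)$. By symmetry we may suppose that $s=d(u,z)\leq d(z,v)$. Then
\begin{equation}\label{shorter}
d(u,z)\leq d(z,v)\leq d(u,v)-s/2,
\end{equation}
and the triangle inequality for $\rho$ gives
\begin{equation}\label{twohalves}
\Phi(u,z)+\Phi(z,v)\geq\Phi(u,v)-\kappa\varepsilon s>0.
\end{equation}
Hence one of the two new pairs has length at least $r$, and \eqref{shorter} forces $s<\delta$. Therefore $(u,z)$ is allowed, and $\Phi(u,z)=(1-\kappa)s\leq-\kappa\varepsilon s$. Now \eqref{twohalves} yields $\Phi(z,v)\geq\Phi(u,v)$. Together with \eqref{shorter}, this shows that $(u',v')=(z,v)$ works.

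Start with a pair $(u_0,v_0)$ as in the claim. We define $(u_\alpha,v_\alpha)$ for $\alpha<\omega_1$ so that \eqref{improve} holds with $(u,v)=(u_\beta,v_\beta)$ and $(u',v')=(u_\alpha,v_\alpha)$ whenever $\beta<\alpha$. Relation \eqref{improve} is transitive and preserves the hypotheses of the claim, so the claim provides the successor step. If $\alpha$ is a limit ordinal, the numbers $d(u_\beta,v_\beta)$, $\beta<\alpha$, decrease to a limit. By \eqref{improve}, the nets $(u_\beta)_{\beta<\alpha}$ and $(v_\beta)_{\beta<\alpha}$ are Cauchy. We take their limits as $u_\alpha$ and $v_\alpha$, and \eqref{improve} persists by continuity.

The real numbers $d(u_\alpha,v_\alpha)$ drop strictly at each of uncountably many successor steps, which is impossible.
\end{proof}

We also need the usual approximation by zigzags.

\begin{lem}\label{zigzag}
Let $g:[0,L]\to\Real$ be $1$-Lipschitz and $N\in\mathbb N$. There is a continuous $\psi:[0,L]\to\Real$ with $|\psi-g|\leq 2L/N$ which is affine, with slope $1$ or $-1$, on each interval $[jL/N,(j+1)L/N]$.
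\end{lem}

\begin{proof}
Put $\psi(0)=g(0)$. On each interval, use slope $-1$ if $\psi\geq g$ at its left endpoint, and slope $1$ otherwise. Then $\psi-g$ decreases in the first case and increases in the second, by at most $2L/N$. So it never leaves $[-2L/N,2L/N]$.
\end{proof}

\section{The Main Theorem}

We begin by showing that the norm of an operator can exceed its numerical radius only at the gaps. The supremum of the empty set is taken to be $0$.

\begin{thm}\label{formula}
If $M$ is complete and $T$ is an operator on $\F(M)$, then
$$\norm{T}=v(T)\vee\sup\{\norm{Tm_{xy}}:(x,y)\text{ is a gap}\}.$$
\end{thm}

\begin{proof}
Suppose that $\norm{T}=1$ and that, for some $0<\alpha\leq1$, we have $\norm{Tm_{uv}}\leq1-\alpha$ for all gaps $(u,v)$. We must check \eqref{ADE}.

Fix $\varepsilon>0$. Take a molecule $m=m_{xy}$ and a $1$-Lipschitz function $g$ with $\pair{g}{Tm}>1-\varepsilon$. Rescaling the metric, we may assume that $d(x,y)=1$. Since finitely supported elements are dense in $\F(M)$, there is $r>0$ such that
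\begin{equation}\label{near}
\pair{h}{Tm}>1-\varepsilon\quad\text{for all $1$-Lipschitz $h$ with }|h-g|\leq r.
\end{equation}
Choose $N\geq 8/r$, and then $0<\delta\leq1\wedge\frac r2\wedge\frac{\varepsilon}{3(N+1)}$. Lemma~\ref{subdivision} gives a $\delta$-admissible chain $x=x_0,\ldots,x_n=y$ of length $L\in[1,1+\delta]$, in which we may take consecutive points to be distinct. Write
$$d_i=d(x_{i-1},x_i),\quad m_i=m_{x_{i-1}x_i},\quad s_i=d_1+\cdots+d_i,\quad t_i=d(x,x_i).$$
Then $m=\sum_i d_im_i$ and $s_i-\delta\leq t_i\leq s_i$.

The piecewise affine function on $[0,L]$ with value $g(x_i)$ at $s_i$ is $1$-Lipschitz. Apply Lemma~\ref{zigzag} to it, and extend the resulting $\psi$ by a constant beyond $L$. We have $|\psi(t_i)-g(x_i)|\leq\delta+4/N\leq r$. Hence the $1$-Lipschitz function
$$h=\big(\psi(d(x,\cdot))\wedge(g+r)\big)\vee(g-r)$$
satisfies $h(x_i)=\psi(t_i)$ for all $i$, and \eqref{near} applies to it.

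Consider the nonnegative numbers $a_i=1-\pair{h}{Tm_i}$ and $b_i=1-|\pair{h}{m_i}|$. By \eqref{near},
\begin{equation}\label{sumofa}
\sum_i d_ia_i=L-\pair{h}{Tm}\leq2\varepsilon.
\end{equation}
To estimate $\sum_i d_ib_i$, we use $b_i\leq1$ and divide the steps into three groups.
\begin{itemize}
\item The gaps. They have $a_i\geq\alpha$, so their total length is at most $2\varepsilon/\alpha$ by \eqref{sumofa}.
\item The other steps for which $[s_{i-1}-\delta,s_i]$ contains one of the $N+1$ points $c=jL/N$. Since $d_i<\delta$, we have $[s_{i-1},s_i]\subset[c-\delta,c+2\delta]$. So their total length is at most $3\delta(N+1)\leq\varepsilon$.
\item The remaining steps. Here $\psi$ is affine between $t_{i-1}$ and $t_i$, so $d_ib_i\leq d_i-(t_i-t_{i-1})$. The numbers on the right are nonnegative for all $i$, and they add up to $L-1\leq\varepsilon$.
\end{itemize}
Altogether, $\sum_i d_i(a_i+b_i)\leq6\varepsilon/\alpha$. As $L\geq1$, some $i$ has $a_i+b_i\leq6\varepsilon/\alpha$. For a suitable sign,
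$$\norm{T\pm I}\geq\pair{h}{Tm_i}+|\pair{h}{m_i}|\geq2-6\varepsilon/\alpha.$$
Letting $\varepsilon\to0$ we obtain \eqref{ADE}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We prove the four equivalences of Theorem~\ref{all}. That (1) implies (2) is clear from \eqref{ADE}.

\medskip
Proof of (2)$\Rightarrow$(3): Let $(x,y)$ be a gap, and suppose that $0<\Delta_{xy}(a,b)<2d(x,y)$. Put $p=d(a,x)$, $q=d(y,b)$ and $e=d(a,b)$, so that
\begin{equation}\label{slack}
|e-p-q|<d(x,y).
\end{equation}
By \eqref{slack} and the triangle inequality, the assignment
$$f(a)=0,\quad f(x)=p,\quad f(b)=e,\quad f(y)=e-q$$
is well defined and $1$-Lipschitz. Extending it to $M$, we see that
$$\mu=(\delta_x-\delta_a)+(\delta_b-\delta_a)+(\delta_b-\delta_y)$$
has norm $p+e+q>0$. Let $\hat\mu=\mu/\norm{\mu}$.

Take a norm-one functional $\varphi$ that strongly exposes $m_{xy}$, and apply (2) to $\varphi\otimes\hat\mu$. We get a sign $\theta$ and vectors $\nu_k$ in the unit ball with $\norm{\nu_k+\theta\varphi(\nu_k)\hat\mu}\to2$. After changing their signs, $\varphi(\nu_k)\to1$. Hence $\nu_k\to m_{xy}$ and $\norm{m_{xy}+\theta\hat\mu}=2$.

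Thus there is a $1$-Lipschitz $g$ with $\pair{g}{\mu}=p+e+q$ and $|g(x)-g(y)|=d(x,y)$. The first equality forces $g(x)-g(a)=p$, $g(b)-g(a)=e$ and $g(b)-g(y)=q$. So $g(y)-g(x)=e-p-q$, contradicting \eqref{slack}.

\medskip
Proof of (3)$\Rightarrow$(4): If $(x,y)$ is a gap and $w\in M$, then $\Delta_{xy}(x,w)$ lies in $[0,2d(x,y)]$. So (3) gives
\begin{equation}\label{sides}
d(x,w)-d(y,w)=\pm d(x,y).
\end{equation}
We say that $(x,y)$ \emph{points to} $w$ when the sign is positive, that is, when $\Delta_{xy}(x,w)=0$. Exactly one of $(x,y)$ and $(y,x)$ points to $w$.

For arbitrary pairs of points, let
$$[u,w\,;x,y]=d(u,y)+d(w,x)-d(u,x)-d(w,y).$$
This bracket is symmetric in the two pairs and additive along chains in each of them. Its absolute value is at most $2(d(u,w)\wedge d(x,y))$. If $(x,y)$ is a gap, then by \eqref{sides} it equals $0$ or $\pm2d(x,y)$. Consequently,
\begin{equation}\label{orthogonal}
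[u,w\,;x,y]=0\quad\text{if $(x,y)$ is a gap and }d(u,w)<d(x,y).
\end{equation}

Fix $L>0$. An \emph{$L$-gap} is a gap of length $L$. An \emph{$L$-chain} is a chain in which every step is an $L$-gap or has length less than $L$. Its \emph{weight} is the number of steps that are $L$-gaps. Let $\omega(u,w)\leq\infty$ be the least weight of an $L$-chain from $u$ to $w$. The counting argument in the first claim is modelled on that of Graham and Winkler \cite{GW} for graphs.

\smallskip
Claim 1: Suppose that $\omega(u,w)<\infty$. Every $L$-admissible chain $C$ from $u$ to $w$ of length at most $d(u,w)+L$ is an $L$-chain of weight $\omega(u,w)$.

Proof of Claim 1: Let $C'$ be an $L$-chain from $u$ to $w$ of least weight. Let $(x,y)$ be a step of $C$ of length at least $L$. It is a gap and $\Delta_{xy}(u,w)\leq L$, so $\Delta_{xy}(u,w)=0$ by (3). This implies that $[u,w\,;x,y]=2d(x,y)$. If we had $d(x,y)>L$, adding \eqref{orthogonal} along $C'$ would show that this bracket is $0$. Hence $C$ is an $L$-chain.

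Let $e_1,\ldots,e_k$ be the $L$-gaps of $C$, and $e'_1,\ldots,e'_{k'}$ those of $C'$. By additivity and \eqref{orthogonal},
$$2Lk=\sum_i[u,w\,;e_i]=\sum_{i,j}[e'_j\,;e_i]=\sum_j[e'_j\,;u,w]\leq2Lk'.$$
Thus $k=k'$, and the claim is proved.

\smallskip
Suppose that an $L$-gap $(x,y)$ points to $w$ and that $\omega(y,w)<\infty$. Take a chain from $y$ to $w$ given by Lemma~\ref{subdivision} with $\delta=\tau=L$. Claim 1 applies to it both before and after adding the initial step $(x,y)$. Therefore
\begin{equation}\label{descent}
\omega(x,w)=\omega(y,w)+1.
\end{equation}
So, where it is finite, $\omega(\cdot,w)$ changes by exactly $1$ along each $L$-gap, and it decreases precisely when the gap points to $w$. It does not change along shorter steps.

\smallskip
Claim 2: If two $L$-gaps $(x,y)$ and $(x',y')$ point to $w$ and $\omega(x,x')=0$, then $x=x'$.

Proof of Claim 2: The function $\Delta_{xy}(\cdot,w)$ is $2$-Lipschitz, vanishes at $x$ and takes no value in $(0,2L)$. Since $x'$ is reached from $x$ by steps shorter than $L$, it also vanishes at $x'$. That is, $d(x',w)=d(x',x)+d(x,w)$. The same holds with $x$ and $x'$ interchanged, so $d(x,x')=0$.

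\smallskip
For a chain $C$, let $\partial_LC$ be the sum of the functions $1_{\{v\}}-1_{\{u\}}$ over the steps $(u,v)$ of $C$ that are $L$-gaps.

\smallskip
Claim 3: Every closed $L$-chain $C$ satisfies $\partial_LC=0$.

Proof of Claim 3: Let $C$ be a counterexample of least weight $k$. By \eqref{descent}, $k$ is even. List its $L$-gaps in cyclic order as $(a_j,b_j)$, with $j\in\mathbb Z/k\mathbb Z$, so that $\omega(b_j,a_{j+1})=0$.

Fix $j$ and let $w=a_{j+1+k/2}$. The points $b_j$ and $w$ cut $C$ into two arcs of weight $k/2$. If $\omega(b_j,w)<k/2$, we could close both arcs with a chain of that weight, traversed once in each direction. We would get two closed $L$-chains $C_1,C_2$ of weight less than $k$ with $\partial_LC_1+\partial_LC_2=\partial_LC$, against minimality. Hence
$$\omega(b_j,w)=\omega(a_{j+1},w)=k/2.$$
Following the two arcs, we see that $\omega(a_j,w)$ and $\omega(b_{j+1},w)$ are less than $k/2$. So $(b_j,a_j)$ and $(a_{j+1},b_{j+1})$ point to $w$, and $b_j=a_{j+1}$ by Claim 2. As this holds for all $j$, we get $\partial_LC=0$, a contradiction.

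\smallskip
Claim 4: For every $\ell>0$, every closed $\ell$-admissible chain $C$ satisfies $\partial_\ell C=0$.

Proof of Claim 4: We use induction on the number of steps. Let $L$ be the largest length of a step of $C$. If $L<\ell$ there is nothing to prove. Otherwise $C$ is an $L$-chain and $\partial_LC=0$, which settles the case $L=\ell$. If $L>\ell$, delete the $L$-gaps from $C$. The remaining steps enter each point as often as they leave it. So they can be arranged into closed $\ell$-admissible chains with fewer steps, and the inductive hypothesis applies to these.

\smallskip
Now let $(x,y)$ be a gap of length $\ell$. Let $G$ be the connected component of $x$ in the graph on $M$ whose edges are the $\ell$-gaps. We first observe:
\begin{equation}\label{nodetour}
\parbox{0.8\textwidth}{if an $\ell$-admissible chain joins $u,v\in G$ and uses no edge of $G$, then $u=v$.}
\end{equation}
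Indeed, the $\ell$-gaps of such a chain have no endpoint in $G$. Close the chain with a path in $G$ from $v$ to $u$. For the resulting $C$, the restriction of $\partial_\ell C$ to $G$ is $1_{\{u\}}-1_{\{v\}}$, and this is $0$ by Claim 4.

By Lemma~\ref{subdivision}, every $a\in M$ is joined to $G$ by an $\ell$-admissible chain. Let $\pi a$ be its first point in $G$. By \eqref{nodetour}, this does not depend on the chain, and $\pi$ is a retraction onto $G$. If an $\ell$-admissible chain from $a$ to $b$ misses $G$, then $\pi a=\pi b$. So when $\pi a\neq\pi b$, every such chain meets $G$, first at $\pi a$ and last at $\pi b$. Its length is then at least the right-hand side of \eqref{split}, and Lemma~\ref{subdivision} yields \eqref{split}.

Finally, cut an $\ell$-admissible chain between $u,v\in G$ at its visits to $G$. By \eqref{nodetour}, each portion is an edge of $G$ or returns to its starting point. So the chain has length at least $\ell\,d_G(u,v)$, and Lemma~\ref{subdivision} gives $d=\ell\,d_G$ on $G$. By \eqref{sides}, $d_G(x,\cdot)$ changes by exactly $1$ along each edge, so $G$ is bipartite.

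\medskip
Proof of (4)$\Rightarrow$(1): By Theorem~\ref{formula}, it is enough to show that $\norm{Tm_{xy}}\leq v(T)$ when $(x,y)$ is an edge of a bipartite piece $G$. We use a parity argument, familiar from the description of the facets of symmetric edge polytopes \cite{HJM}.

Let $\chi:G\to\{0,1\}$ be a proper colouring and let $g:M\to\Real$ be $1$-Lipschitz. For $\theta\in[0,2\ell)$ and $u\in G$, let $g_\theta(u)$ be the largest element of $\ell\chi(u)+2\ell\mathbb Z$ not exceeding $g(u)+\theta$. The mean of $g_\theta(u)$ over $\theta$ is $g(u)$. If $(u,u')$ is an edge, then $|g_\theta(u)-g_\theta(u')|$ is an odd multiple of $\ell$ smaller than $3\ell$, so it equals $\ell$. In particular, $g_\theta$ is $1$-Lipschitz on $G$. By \eqref{split}, the function
$$h_\theta=g+(g_\theta-g)\circ\pi$$
is $1$-Lipschitz on $M$. Since $|\pair{h_\theta}{m_{xy}}|=1$, we have $|\pair{h_\theta}{Tm_{xy}}|\leq v(T)$.

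The mean of $\pair{h_\theta}{\mu}$ over $\theta$ is $\pair{g}{\mu}$ for finitely supported $\mu$, and by density for all $\mu\in\F(M)$. Therefore $|\pair{g}{Tm_{xy}}|\leq v(T)$. Taking the supremum over $g$ completes the proof.
\end{proof}

\section{Numerical index and duality}

\begin{proof}[Proof of Theorem~\ref{duality}]
Let $J=[0,1]$. For each dyadic interval $Q=[a,b]\subset J$, attach to $J$ an arc $\Gamma_Q$ of length $2|Q|$ with endpoints $a$ and $b$, and call $p_Q$ its midpoint. Let $M$ be the resulting space, with the path metric and base point $0\in J$.

Every sequence in $M$ has a subsequence that lies in one arc or approaches $J$. So $M$ is a compact length space, hence geodesic. The Lipschitz constant of a function on $M$ is the supremum of its Lipschitz constants, with respect to arc length, on $J$ and on the arcs. Since $M$ has no gaps, $n(\F(M))=1$ by the Main Theorem.

\smallskip
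We construct an operator $T$ on $\Lip(M)$ with $\norm{T}=2$ and $v(T)\leq1$. For $f\in\Lip(M)$, let $A_kf$ and $D_kf$ be the step functions on $J$ whose values on a dyadic interval $Q=[a,b]$ of length $2^{-k}$ are
$$A_kf=\frac{f(b)-f(a)}{|Q|},\qquad D_kf=\frac{2f(p_Q)-f(a)-f(b)}{|Q|}.$$
These are the difference and the sum of $(f(p_Q)-f(a))/|Q|$ and $(f(p_Q)-f(b))/|Q|$. Hence $|A_kf|+|D_kf|\leq2\norm{f}$.

Let $Df$ be the weak$^*$ limit of $D_kf$ in $L_\infty(J)$ along a fixed free ultrafilter. The map $D$ is linear. The functions $A_kf$ converge in $L_1(J)$ to the derivative $f'$ of $f|_J$, so
\begin{equation}\label{tradeoff}
|f'|+|Df|\leq2\norm{f}\quad\text{almost everywhere on }J.
\end{equation}
Define $Tf(t)=\int_0^tDf$ for $t\in J$, and let $Tf$ be affine in arc length on each $\Gamma_Q$.

By \eqref{tradeoff}, $Tf$ has Lipschitz constant at most $2\norm{f}$ on $J$. On each $\Gamma_Q$ its constant is at most $\norm{f}$, because the arc is twice as long as $Q$. For $f=d(\cdot,J)$ we have $\norm{f}=1$ and $Df=2$, so $\norm{T}=2$.

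On the other hand, $f\pm Tf$ has Lipschitz constant at most $2\norm{f}$ on each arc, and also on $J$ by \eqref{tradeoff}. Thus $\norm{I\pm T}\leq2$. If $\norm{f}=\norm{\phi}=\phi(f)=1$, this gives $1\pm\phi(Tf)\leq2$. So $v(T)\leq1$ and $n(\Lip(M))\leq1/2$.

\smallskip
It remains to identify $\F(M)$ up to isomorphism. Let $Y_Q$ be the space of functions of mean zero in $L_\infty(\Gamma_Q)$. Associate with $f\in\Lip(M)$ its derivative on $J$ and, for each $Q$, its derivative on $\Gamma_Q$ minus the mean of that derivative. This is an isomorphism of $\Lip(M)$ onto
$$L_\infty(J)\oplus_\infty\Big(\bigoplus_QY_Q\Big)_{\ell_\infty}.$$
It is weak$^*$ continuous, because on bounded subsets of $\Lip(M)$ the weak$^*$ topology is that of pointwise convergence. So $\F(M)$ is isomorphic to the $\ell_1$-sum of $L_1[0,1]$ and countably many copies of $L_1[0,1]/\Real1$. Hence it is isomorphic to $L_1[0,1]$.

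Every Banach space isomorphic to $L_1[0,1]$ has property $(X)$ of Godefroy and Talagrand, and is therefore the unique isometric predual of its dual \cite{GT,Godefroy}. Alternatively, one can use the recent theorem of Aliaga, C\'uth and Vico \cite{ACV} that every Lipschitz-free space is a strongly unique predual.
\end{proof}

In the example, $Tf$ on $J$ depends on the behaviour of $f$ arbitrarily close to $J$. In a convex set, nearby parallel segments prevent this.

\begin{proof}[Proof of Theorem~\ref{convex}]
If $M$ is contained in a line, then $\Lip(M)$ is an $L_\infty$-space and has index one. Assume that it is not. Let $T$ be a norm-one operator on $\Lip(M)$ and $\varepsilon>0$. Choose $g$ with $\norm{g}=1-\eta<1$ and $m=m_{xy}$ with $\pair{Tg}{m}>1-\varepsilon$.

Take $z\in M$ outside the line through $x$ and $y$. The segments $(1-t)[x,y]+tz$, for $0<t<1$, are pairwise disjoint, and the molecules of their endpoints converge to $m$ as $t\to0$. Fix $N>4/\varepsilon$. Choose $N$ of these segments, $\sigma_1,\ldots,\sigma_N$, whose molecules $m_j$ satisfy $\norm{m_j-m}<\varepsilon$. Let $r>0$ be such that their $r$-neighbourhoods are pairwise disjoint, and put
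$$w_j=\eta\,\big((r-d(\cdot,\sigma_j))\vee0\big).$$

By Lemma~\ref{zigzag}, there is a zigzag $\psi_j$ on $\sigma_j$ with $|\psi_j-g|\leq\eta r$. Extend it to a $1$-Lipschitz function on $M$, and truncate it between the $1$-Lipschitz functions $g-w_j$ and $g+w_j$. We get a $1$-Lipschitz function $h_j$ that equals $\psi_j$ on $\sigma_j$, and equals $g$ outside the $r$-neighbourhood of $\sigma_j$.

The functions $h_j-g$ are $2$-Lipschitz and disjointly supported, so every sum $\sum_j\pm(h_j-g)$ is $4$-Lipschitz. Therefore $\sum_j|\pair{T(h_j-g)}{m}|\leq4$, and some $j$ satisfies
$$\pair{Th_j}{m_j}\geq\pair{Th_j}{m}-\varepsilon>1-3\varepsilon.$$
Now $m_j$ is an average of molecules $m'$ with $|\pair{h_j}{m'}|=1$, one for each affine part of $\psi_j$. For one of them, $\pair{Th_j}{m'}>1-3\varepsilon$. Hence $v(T)>1-3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
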